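\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Domino-Shuffling Without Graph-Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Propp's generalized domino-shuffling consists of three algorithms for an Aztec
diamond graph with non-negative edge-weights. The first finds the total weight
of the perfect matchings, the second finds the probability of each edge, and
the third samples a random matching. This article gives a short proof of all
three. We apply the shuffle to every set of edges that restricts to a partial
matching in each cell. On these sets its effect on weights factors over the
cells, and a count of vertex degrees shows that it takes matchings, and only
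matchings, to matchings. The resulting identity justifies the first and third
algorithms, and one differentiation justifies the second. The proof needs no
auxiliary graphs, alternating-sign matrices or condensation identities.
\end{abstract}

\section{Introduction}

\subsection{Background}

The \emph{Aztec diamond graph} $A_n$ has as vertices the integer points $(i,j)$
of the square $[-n,n]^2$ with $i+j$ odd, two of them being adjacent when their
distance is $\sqrt2$. Thus $A_0$ is empty, and $A_{n-1}$ is the subgraph of
$A_n$ induced by the vertices in the interior of the square.

Cut the square into $n^2$ blocks of size $2\times2$. The vertices of $A_n$ are
the midpoints of the sides of the blocks, and each block contains four edges,
which form a 4-cycle called a \emph{cell}. So the cells partition the edges
of $A_n$, and
\begin{equation}\label{cells}
\text{a vertex of $A_n$ lies in two cells if it belongs to $A_{n-1}$, and in one
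cell otherwise.}
\end{equation}
Here is $A_3$, with its cells shaded and the vertices of $A_2$ in black.
\[
\begin{tikzpicture}[scale=.5]
\foreach \a in {-2,0,2} {\foreach \b in {-2,0,2} {
  \draw[fill=black!12] (\a-1,\b)--(\a,\b+1)--(\a+1,\b)--(\a,\b-1)--cycle;}}
\foreach \a in {-2,0,2} {
  \foreach \b in {-1,1} {\fill (\a,\b) circle (.15); \fill (\b,\a) circle (.15);}
  \foreach \b in {-3,3} {\draw[fill=white] (\a,\b) circle (.15);
                         \draw[fill=white] (\b,\a) circle (.15);}}
\end{tikzpicture}
\]

A \emph{partial matching} is a set of disjoint edges, and a \emph{matching} is
one that covers every vertex. Let $\Mat_n$ be the set of matchings of $A_n$.
Give each edge $e$ a weight $\wt(e)\ge0$, and give each set of edges the product
of the weights of its members. Put
\[
Z=\sum_{M\in\Mat_n}\wt(M),\qquad \mu(M)=\frac{\wt(M)}{Z},\qquad
p(e)=\sum_{M\in\Mat_n:\ e\in M}\mu(M).
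\]
We assume $Z>0$ whenever $\mu$ or $p$ is mentioned.

Elkies, Kuperberg, Larsen and Propp \cite{EKLP} introduced domino-shuffling in
one of their proofs that $|\Mat_n|=2^{n(n+1)/2}$. As a sampling method it led to
the arctic circle theorem \cite{JPS}, and a related recurrence for $p(e)$, due
to Ionescu, underlies the asymptotics in \cite{CEP}. Ciucu \cite{Ci1,Ci2} carried
the counting argument over to other graphs built from cells and to a class of
weightings. Propp \cite{P} then gave algorithms that compute $Z$, compute all
the $p(e)$, and sample from $\mu$, for arbitrary weights, in $O(n^3)$ arithmetic
operations. The correctness of these algorithms is the main result of \cite{P},
and it is what we prove here.

\subsection{An example}

Let $e_0$ be the northwest edge of the northwest cell of $A_2$. Give it weight
$t>0$, and give every other edge weight 1. Six of the eight matchings of $A_2$
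contain $e_0$, so
\[
Z=6t+2,\qquad p(e_0)=\frac{3t}{3t+1}.
\]
We will run each algorithm on this example.

\subsection{Comparison with earlier proofs}

In \cite{P} each algorithm has its own argument. For $Z$, every vertex is split
in three, the ``urban renewal'' lemma of Kuperberg and Propp is applied $n^2$
times, and forced edges are removed. Ciucu \cite{Ci3} adopts this route as
shorter than his earlier one. For $p(e)$, a bilinear condensation identity is
proved by superimposing matchings of a planar bipartite graph, and the
probabilities of six local patterns are then worked out. For $\mu$, matchings
are grouped by their alternating-sign matrices.

The shortest later route known to us treats vertex-splitting and urban renewal
as random maps on matchings; see \cite[Section 2.3]{Zh} and
\cite[Appendix A]{KN}. One shows that each kind of move preserves the weighted
distribution, follows the matching through the intermediate graphs, and
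identifies the composite map with the shuffle. For the unweighted count, Fendler
and Grieser \cite{FG} avoid intermediate graphs by reversing a field of arrows.
They need a geometric lemma to recover the tilings from the arrows, and a second
lemma to count sources and sinks along lines.

The proof below drops the matching condition while the weights are being
compared. The cells are then independent, so the comparison takes place in a
single 4-cycle with no graph around it (Lemma~\ref{weight}). The matching
condition is restored by adding two vertex degrees (Lemma~\ref{degree}). We work
with the shuffle itself throughout, so there are no moves to compose and no
encoding to invert. The fact that the shuffle is well defined is a by-product.

As far as we know this way of arranging the proof is new, but its ingredients
have precedents. The cell-by-cell description of the shuffle is standard (see
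for instance \cite{CT}). The three equalities in Lemma~\ref{weight} are the
arithmetic that underlies urban renewal. The complementarity used in
Lemma~\ref{degree} is also what drives the arrow reversal of \cite{FG} and the
complementation of \cite{Ci1,Ci2}. Obtaining probabilities by differentiating a
recurrence is a familiar device, applied to the octahedron recurrence in
\cite{PS}, for example. No result from these papers is assumed.

\subsection{Overview of article}

Sections 2, 3 and 4 state the three algorithms, and sections 5, 6 and 7 prove
them in the same order. The algorithms divide by certain numbers called
cell-factors, which we assume to be non-zero in those sections; individual
weights may still vanish. Section 8 removes the assumption, and section 9
contains two remarks.

\section{Weight-sums: the algorithm}

Let $n\ge1$. For an edge $e$ of $A_n$, let $\bar e$ be the opposite edge of its
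cell. Suppose that the cell $c$ has weights $w,z$ on one pair of opposite edges
and $x,y$ on the other. Its \emph{cell-factor} is $\Delta_c=wz+xy$. Define new
weights on all the edges of $A_n$ by
\[
\wt'(e)=\frac{\wt(\bar e)}{\Delta_c}\qquad(e\in c),
\]
and put $D=\prod_c\Delta_c$. Let $Z'$, $\mu'$ and $p'$ be the analogues of $Z$,
$\mu$ and $p$ for the subgraph $A_{n-1}$ with the weights $\wt'$. In particular
$p'(e)=0$ if $e$ is not an edge of $A_{n-1}$.

\begin{theorem}\label{sum}
$Z=DZ'$.
\end{theorem}

The algorithm repeats this \emph{reduction} until it reaches $A_0$, whose one
matching is empty and has weight 1. It returns the product of all the
cell-factors met on the way.

In the example, the cell-factors of $A_2$ are $t+1,2,2,2$. The edge $\bar e_0$
gets weight $t/(t+1)$ and the other three edges of $A_1$ get weight $1/2$. The
algorithm returns
\[
8(t+1)\left(\frac{t}{2(t+1)}+\frac14\right)=6t+2.
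\]

\section{Edge probabilities: the algorithm}

The \emph{bias} of an edge $e$ of the cell $c$ is
\[
b(e)=b(\bar e)=\frac{\wt(e)\wt(\bar e)}{\Delta_c}.
\]
The biases of the two pairs of opposite edges in a cell add up to 1.

\begin{theorem}\label{prob}
For every cell $c$ of $A_n$ and every edge $e$ of $c$,
\[
p(e)=p'(\bar e)+b(e)\Bigl(1-\sum_{f\in c}p'(f)\Bigr).
\]
\end{theorem}

The algorithm records the biases during the reduction, and then uses this
formula to find the edge probabilities of $A_1,A_2,\dots,A_n$ in turn.

In the example, $\bar e_0$ is the only edge of the northwest cell that belongs
to $A_1$, and its probability there is $2t/(3t+1)$. Hence
\[
p(e_0)=\frac{2t}{3t+1}+\frac{t}{t+1}\cdot\frac{t+1}{3t+1}=\frac{3t}{3t+1}.
\]

\section{Random matchings: the algorithm}

For a set $N$ of edges of $A_n$, write $N_c$ for its part in the cell $c$. To
\emph{shuffle} a matching $N$ of $A_{n-1}$, apply one of the following rules in
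each cell $c$ of $A_n$, independently.
\begin{itemize}
\item \emph{Destruction.} If $N_c$ is a pair of opposite edges, replace it by
$\emptyset$.
\item \emph{Sliding.} If $N_c=\{e\}$, replace it by $\{\bar e\}$.
\item \emph{Creation.} If $N_c=\emptyset$, replace it by one of the two pairs of
opposite edges, choosing $\{e,\bar e\}$ with probability $b(e)$.
\end{itemize}
Propp locates the creations differently. After destruction and sliding, he
covers the unmatched vertices by disjoint 4-cycles and creates a pair in each.
The second sentence of the theorem shows that this is the same procedure.

\begin{theorem}\label{gen}
Shuffling a matching $N$ of $A_{n-1}$ gives a matching $M$ of $A_n$, and if $N$
has distribution $\mu'$ then $M$ has distribution $\mu$. The vertices left
unmatched after destruction and sliding have exactly one partition into
4-cycles, namely into the cells with $N_c=\emptyset$.
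\end{theorem}

The algorithm starts from the empty matching of $A_0$ and shuffles $n$ times,
using the recorded biases.

In the example, the matching of $A_1$ that contains $\bar e_0$ has probability
$2t/(3t+1)$. It leads, by two fair choices, to four matchings that contain
$e_0$, each with probability $t/(6t+2)$. The other matching of $A_1$ has
probability $(t+1)/(3t+1)$. It leads, by one fair choice and one with odds
$t:1$, to two more matchings that contain $e_0$, each with probability
$t/(6t+2)$, and to two that do not, each with probability $1/(6t+2)$.

\section{Weight-sums: the proof}

A \emph{state} of a cell is one of its partial matchings: the empty set, a
single edge, or a pair of opposite edges. A \emph{configuration} is a set of
edges of $A_n$ obtained by choosing a state in every cell. The choices are
unconstrained, so a vertex may be covered twice or not at all. Matchings of
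$A_n$ and matchings of $A_{n-1}$ are both configurations.

The three rules of section 4 can be applied to any configuration. Let $k_c(S,T)$
be the probability that they turn the state $S$ of $c$ into the state $T$. They
then turn the configuration $N$ into the configuration $M$ with probability
$K(N,M)=\prod_c k_c(N_c,M_c)$.

\begin{lemma}\label{degree}
If $K(N,M)>0$, then $M\in\Mat_n$ if and only if $N\in\Mat_{n-1}$.
\end{lemma}

\begin{proof}
Under each rule, every vertex of a cell $c$ is covered by exactly one of $N_c$
and $M_c$. Hence
\[
\deg_N(v)+\deg_M(v)=\text{the number of cells containing }v.
\]
By \eqref{cells}, $\deg_M$ is 1 everywhere if and only if $\deg_N$ is 1 on
$A_{n-1}$ and 0 elsewhere.
\end{proof}

\begin{lemma}\label{weight}
For every configuration $M$ we have $\sum_N\wt'(N)K(N,M)=\wt(M)/D$, where $N$
runs over all configurations.
\end{lemma}

\begin{proof}
Since the states $N_c$ are unconstrained, both sides are products over the
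cells. So it suffices to show that
$\sum_S\wt'(S)k_c(S,T)=\wt(T)/\Delta_c$ for each state $T$ of a cell $c$. In the
notation of section 2, the cases are
\[
\begin{array}{c|c|l}
T & \text{comes from} & \ \sum_S\wt'(S)k_c(S,T)\\[2pt]\hline
\rule{0pt}{13pt}\emptyset & \text{either pair} & \ (zw+yx)/\Delta_c^2=1/\Delta_c\\[2pt]
\{e\} & \{\bar e\} & \ \wt'(\bar e)=\wt(e)/\Delta_c\\[2pt]
\{e,\bar e\} & \emptyset & \ b(e)=\wt(e)\wt(\bar e)/\Delta_c
\end{array}
\]
and each entry in the last column is $\wt(T)/\Delta_c$.
\end{proof}

If $M\in\Mat_n$, then by Lemma~\ref{degree} only matchings of $A_{n-1}$
contribute to the sum in Lemma~\ref{weight}. Thus
\begin{equation}\label{main}
\sum_{N\in\Mat_{n-1}}\wt'(N)\,K(N,M)=\frac{\wt(M)}{D}\qquad(M\in\Mat_n).
\end{equation}
Lemma~\ref{degree} also gives $\sum_{M\in\Mat_n}K(N,M)=1$ for each
$N\in\Mat_{n-1}$. Summing \eqref{main} over $M$ therefore gives $Z'=Z/D$, which
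is Theorem~\ref{sum}. \qed

\section{Edge probabilities: the proof}

Both sides of the formula in Theorem~\ref{prob} are continuous in the weights
wherever $D$ and $Z=DZ'$ are non-zero, so we may assume that all weights are
positive. Directly from the definitions,
\[
p(e)=\frac{\partial\log Z}{\partial\log\wt(e)},\qquad
p'(f)=\frac{\partial\log Z'}{\partial\log\wt'(f)},\qquad
b(e)=\frac{\partial\log\Delta_c}{\partial\log\wt(e)}.
\]
Differentiate $\log Z=\log D+\log Z'$ with respect to $\log\wt(e)$. The right
side depends on $\wt(e)$ only through $\log\Delta_c$ and the four quantities
$\log\wt'(f)=\log\wt(\bar f)-\log\Delta_c$ with $f\in c$. The chain rule gives
\[
p(e)=b(e)+p'(\bar e)-b(e)\sum_{f\in c}p'(f),
\]
which is Theorem~\ref{prob}. \qed

\section{Random matchings: the proof}

By Lemma~\ref{degree}, shuffling a matching of $A_{n-1}$ gives a matching of
$A_n$. Dividing \eqref{main} by $Z'=Z/D$ gives
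\[
\sum_{N\in\Mat_{n-1}}\mu'(N)\,K(N,M)=\mu(M),
\]
which proves the first sentence of Theorem~\ref{gen}.

Since $M$ is a matching, the cells in which pairs were created partition the
vertices missed by the edges that slid. No set of vertices has two partitions
into 4-cycles. Indeed, every 4-cycle of $A_n$ is a translate of a cell, so a
highest vertex of the set must be the top vertex of its cycle. This determines
that cycle, and we remove it and repeat. \qed

\section{Vanishing cell-factors}

If some weights are zero, the reduction may meet a zero cell-factor even though
$Z>0$. The remedy outlined in \cite[Section 9]{P} is to replace each zero weight
of $A_n$ by $\eps$ and keep only leading terms as $\eps\to0^+$. (Janvresse, de la
Rue and Velenik \cite{JRV} study shuffling with zero weights in detail.) We
include a justification, so that all non-negative weights are covered.

Every weight, cell-factor and bias in the perturbed reduction is built from
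$\eps$ and positive constants by addition, multiplication and division. It is
therefore positive, and is asymptotic to a \emph{leading term} $a\eps^k$ with
$a>0$ and $k\in\mathbb Z$. No cancellation can occur, so the leading terms of
the operands determine the leading term of each result. A bias is at most 1, so
it has $k\ge0$, and it tends to $a$ or to 0 according as $k=0$ or $k>0$.

\begin{theorem}
Let $A_n$ have arbitrary non-negative weights, and let $a\eps^k$ be the leading
term of the product of all the cell-factors in the perturbed reduction. Then
$Z=a$ if $k=0$, and $Z=0$ otherwise. If $Z>0$, the algorithms of sections 3
and 4, run with the limiting biases, compute $p$ and sample from $\mu$ exactly.
\end{theorem}

\begin{proof}
For $\eps>0$, Theorems \ref{sum}--\ref{gen} apply at every stage. So the product
of the cell-factors is the perturbed weight-sum $Z_\eps$, a polynomial in $\eps$
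with constant term $Z$. This proves the first claim. If $Z>0$, the perturbed
probabilities $\mu_\eps(M)$ and $p_\eps(e)$ tend to $\mu(M)$ and $p(e)$. The
numbers computed in section 3, and the probabilities of the outputs in
section 4, are fixed polynomials in the biases. Letting $\eps\to0^+$ proves the
second claim.
\end{proof}

\section{Closing remarks}

\begin{description}
\item[1.] The two lemmas have a probabilistic reading. Choose the states of the
cells independently, with probabilities proportional to $\wt'$, and shuffle. By
Lemma~\ref{weight}, the new states are independent, with probabilities
proportional to $\wt$. By Lemma~\ref{degree}, starting in $\Mat_{n-1}$ and ending
in $\Mat_n$ are the same event. Conditioning on this event shows that the
shuffle carries $\mu'$ to $\mu$.

\item[2.] The geometry of the plane was used only for \eqref{cells} and for the
uniqueness of the partition into 4-cycles. Apart from that uniqueness, the
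proofs of Theorems \ref{sum}--\ref{gen} apply to any finite graph whose edges
are partitioned into 4-cycles with each vertex in one or two of them. The role
of $A_{n-1}$ is played by the subgraph induced by the vertices that lie in two
cells. These are Ciucu's cellular graphs, and for them Theorem~\ref{sum} is a
case of \cite[Theorem 2.3]{Ci3}. They need not be planar or bipartite.
\end{description}

\end{document}
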